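# The uniqueness of the core model via an equalizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siskind proved that two inner models which "resemble the core model" are equal, provided one of them is rigid. He deduced that, if $0^\P$ does not exist, the Jensen–Steel core model and Schindler's core model coincide and are characterized by abstract properties. His proof compares the direct limits of two infinite sequences of inner models. We replace this construction by a short lemma on the class where two elementary embeddings agree. The new proof needs fewer hypotheses. We also shorten the proof of his uniqueness theorem at a measurable cardinal and remove its definability hypothesis.

## 1. The theorem and what is new

We work in ZFC. An *inner model* is a definable transitive proper class model of ZFC, and assertions about classes are schemes. For maps between inner models, $\Sigma_1$-elementarity is expressible and implies every instance of elementarity [7, Proposition 5.1]. A class is *lightface over* $W$ if it is definable over $(W,\in)$ without parameters. For a formula $\varphi(v)$, put $\varphi^W=\{x\in W: W\models\varphi(x)\}$.

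The following definitions are Siskind's [10].

- A theory $T$ is *nice* if it is ZFC + "$L[A]\models\theta$ for every set of ordinals $A$", for some $\Pi_2$ sentence $\theta$.
- An inner model $W$ is *close* if, whenever $\mu$ is measurable or a singular strong limit cardinal, $\mu$ is measurable or singular in $W$ and $\mu^{+W}=\mu^+$.
- A $\Sigma_2$ formula $\varphi(v)$ *locally defines a close inner model over* $T$ if it has the form "for some strong limit cardinal $\mu$, $v\in H_\mu$ and $H_\mu\models\theta(v)$", and $T$ proves that $\varphi^V$ is a close inner model with $H_\mu^{\varphi^V}=\theta^{H_\mu}$ for all strong limit $\mu$.
- $M$ is *$\Sigma_n$-rigid* if the identity is the only $\Sigma_n$-definable elementary embedding $M\to M$.

Finally, $M$ *$\Sigma_n$-resembles the core model over* $T$ if $M=\varphi^V$, where $\varphi$ locally defines a close inner model over $T$, and for some $\Sigma_n$ formula $\psi$ the theory $T$ proves:

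1. $\varphi^V\models V=\mathrm{HOD}$;
2. $\varphi^V\models\forall x\,\varphi(x)$;
3. for every $\Sigma_2$ formula $\gamma$, if $W=\gamma^V$ is a close inner model, then $\psi(\ulcorner\gamma\urcorner,\cdot,\cdot)$ defines an elementary embedding $\varphi^V\to\varphi^W$.

The main theorem of [10] and its application are as follows.

**Theorem A** (Siskind [10, Theorem 4.22]). *Let $T$ be nice, let $n\ge1$, and assume $T$. If $M$ and $N$ both $\Sigma_n$-resemble the core model over $T$ and $M$ is $\Sigma_n$-rigid, then $M=N$.*

Let $T_0$ be ZFC + "$0^\P$ does not exist". Let $K$ be the Jensen–Steel core model [6] and $J$ Schindler's core model [9].

**Theorem B** (Siskind [10, Theorem 4.23]). *Assume $T_0$. Then $K$ and $J$ have the same universe. For sufficiently large $n$, it is the unique inner model that $\Sigma_n$-resembles the core model over $T_0$.*

**Previous work.** Fuchs [4] gave translations between particular hierarchies of premice. To my knowledge, the only earlier proof of Theorem A is Siskind's. It has four stages.

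- It uses local definability and an arithmetization of relativization to define the infinite sequence $M, N^M, M^{N^M},\dots$ by one formula.
- It forms the direct limits of the even and odd terms and proves them well-founded by Gaifman's argument.
- It shows that the limits are equal, using a membership criterion isolated by Goldberg. Hence $M$ and $N^M$ satisfy the same sentences.
- It concludes by rigidity.

**What is new.** Lemma 1 below replaces the first three stages, and we keep Siskind's short final stage. The lemma uses only the Tarski–Vaught test and the Mostowski collapse. The resulting proof involves finitely many models and no direct limits. It applies to definitions of any complexity, local or not (Theorem 2).

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 deduces Theorem B from the same classical facts about $K$ and $J$ that Siskind uses. Section 5 strengthens his uniqueness theorem at a measurable cardinal. No result of [10] is assumed.

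## 2. The equalizer lemma

We use two immediate consequences of elementarity. Let $j,k:W\to W'$ be elementary.

**Restriction.** If $\varphi^W$ is an inner model, then $j$ restricts to an elementary embedding $\varphi^W\to\varphi^{W'}$.

**Agreement.** If $y\in W$ is definable over $W$ from parameters on which $j$ and $k$ agree, then $j(y)=k(y)$. Indeed, both are the unique solution in $W'$ of the same formula with the same parameters.

**Lemma 1.** *Assume $V=\mathrm{HOD}$. Let $P=\varphi^V$ and $Q=\chi^P$ be inner models, where $\varphi$ and $\chi$ have no parameters, and suppose $P\models V=\mathrm{HOD}$. Put $P'=\varphi^Q$. Suppose that*

- *$\pi:V\to Q$ is elementary and lightface over $V$;*
- *$\sigma:P\to P'$ is elementary and lightface over $P$.*

*Then*
$$E=\{x\in P:\sigma(x)=\pi(x)\}$$
*is an elementary substructure of $P$ isomorphic to $V$. In particular, $V$ and $P$ satisfy the same sentences.*

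**Proof.** *Step 1: $E\prec P$.* By Restriction, $\pi{\restriction}P$ is an elementary embedding $P\to P'$, as is $\sigma$. By Agreement, $E$ contains every element of $P$ that is definable over $P$ from members of $E$. Since $P$ has a lightface well-order, the Tarski–Vaught test gives $E\prec P$.

*Step 2: $\operatorname{ran}\pi\subseteq E$.* Put $Q'=\chi^{P'}$. By Restriction, both $\sigma$ and $\pi{\restriction}P$ map $Q$ elementarily into $Q'$. So $\sigma\circ\pi$ and $\pi\circ\pi$ are elementary embeddings $V\to Q'$, and both are lightface over $V$. If they differed, the first point at which they differ, in the canonical well-order of $V=\mathrm{HOD}$, would be definable without parameters. This contradicts Agreement. Hence $\sigma(\pi(x))=\pi(\pi(x))$ for every $x$, that is, $\pi(x)\in E$.

*Step 3: $E\cong V$.* Given a set $B\subseteq E$, let
$$B^*=\{x\in P:\sigma(x)\in\pi(B)\}.$$
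We have $\pi(B)\in Q\subseteq P$, and $\sigma$ is injective and lightface over $P$. So $B^*\in P$ by Replacement in $P$, and $B^*$ is definable over $P$ from $\pi(B)$. Steps 2 and 1 now give $B^*\in E$. For $x\in E$,
$$x\in B^*\iff\sigma(x)\in\pi(B)\iff\pi(x)\in\pi(B)\iff x\in B.$$
Thus $B^*\cap E=B$.

By Step 1, $E$ is extensional. Let $c:E\to\bar E$ be its transitive collapse. If $y\subseteq\bar E$ is a set and $B=c^{-1}[y]$, then
$$c(B^*)=c[B^*\cap E]=c[B]=y.$$
So every subset of $\bar E$ is an element of $\bar E$. By $\in$-induction, $\bar E=V$. ∎

**Example.** Let $V=L[U]$, and let $j_{ab}:M_a\to M_b$ be the iteration of its normal measure. The lemma applies with $P=M_1$, $Q=M_2$, $\pi=j_{02}$ and $\sigma=j_{13}$. Here $E=j_{01}[V]$. So the conclusion cannot be improved to $P=V$.

**Credit.** The least-disagreement argument in Step 2 is Woodin's argument for the uniqueness of definable embeddings; see [5, Theorem 3.4]. The choice of $E$ is modelled on the folklore identity $j[V]=\{x\in M: j(x)=j(j)(x)\}$ for a definable elementary $j:V\to M$. Recovering a set by pulling its image back along a second embedding is a familiar device; compare [3, Proposition 2].

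## 3. Proof of Theorem A

Fix parameter-free formulas $\varphi_M$ and $\varphi_N$ of any complexity. Write $M^W$ and $N^W$ for the classes they define over $W$, and put $M=M^V$ and $N=N^V$.

**Theorem 2.** *Let $n\ge1$. Suppose the following hold for each $W$ among $V,M,N,N^M,M^N$, with $(X,Y)$ standing for either $(M,N)$ or $(N,M)$.*

*(i) $X^W$ is an inner model satisfying $V=\mathrm{HOD}$, and $X^{X^W}=X^W$.*

*(ii) There is an elementary embedding $X^W\to X^{Y^W}$ that is $\Sigma_n$-definable over $W$ without parameters.*

*If $M$ is $\Sigma_n$-rigid, then $M=N$.*

**Proof.** Put $P=N^M$ and $Q=M^P$. By (i), both $M$ and $P$ satisfy $V=\mathrm{HOD}$, and $M^M=M$ and $N^P=P$. So (ii), applied with $W=M$ and with $W=P$, gives elementary embeddings
$$\pi:M\to Q,\qquad \sigma:P\to N^Q,$$
lightface over $M$ and over $P$ respectively. Apply Lemma 1 inside $M$, with $\varphi=\varphi_N$ and $\chi=\varphi_M$. Since $P$ satisfies $\forall x\,\varphi_N(x)$, so does $M$. That is, $N^M=M$. Rigidity has not been used, so by symmetry $M^N=N$.

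Now (ii) with $W=V$ gives $\Sigma_n$-definable elementary embeddings
$$j:M\to M^N=N,\qquad k:N\to N^M=M.$$
Since $n\geq1$, the composition $k\circ j$ is $\Sigma_n$-definable, so it is the identity. Then $k$ is onto, hence an isomorphism between transitive classes. Therefore $M=N$. ∎

**Proof of Theorem A.** Let $\varphi_M$ and $\varphi_N$ witness resemblance. Since $L[A]$ is absolute, every inner model $W$ satisfies $T$, and so satisfies clauses 1–3 for both formulas. Clauses 1 and 2 give (i). The formula $\varphi_Y$ is $\Sigma_2$ and defines a close inner model in $W$, so clause 3 for $\varphi_X$, with $\gamma=\varphi_Y$, gives (ii). Apply Theorem 2. ∎

## 4. Proof of Theorem B

It remains to check that $K$ and $J$ satisfy the hypotheses of Theorem A. This check follows Siskind's, and no novelty is claimed for it.

Let $C$ be $K$ or $J$. A *weasel* is an iterable proper class premouse with the indexing of $C$. We quote the following classical consequences of $T_0$. Each concerns one indexing at a time, and none compares $K$ with $J$. As usual, they also hold for ZFC in a language with an additional class predicate.

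**(F1) Inductive definition.** $C$ is a weasel satisfying ZFC. Its inductive definition defines $C|\mu$, with its extender sequence, over $H_\mu$, without parameters and uniformly for strong limit cardinals $\mu$. See [11, §6] and [6] for $K$, and [9] for $J$.

**(F2) Covering.** If $\mu$ is measurable or a singular strong limit cardinal, then $\mu^{+C}=\mu^+$, and $\mu$ is measurable or singular in $C$. See [11], [6], [8] for $K$, and [9], [2] for $J$.

**(F3) Absoluteness.** A proper class premouse which is a class of an inner model $W$ is iterable in $W$ if and only if it is iterable in $V$. See [1, §2] and [12].

**(F4) Universal weasels.** A weasel $R$ with $\mu^{+R}=\mu^+$ for all singular strong limit $\mu$ is universal. The coiteration of $C$ with a universal weasel $R$ does not move $R$, and its iteration map is an elementary embedding of premice $C\to R$ (Jensen, Mitchell). See [11, §8], [12, §6.3 and Chapter 8] and [9].

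**(F5) Rigidity.** The identity is the only elementary embedding of the premouse $C$ into itself. See [11, §8], [12] and [9].

The theory $T_0$ is nice, because $0^\P$ is coded by a real and being such a code is absolute to inner models. By (F1) and (F2), the inductive definition gives a formula $\varphi_C$ which locally defines a close inner model over $T_0$.

*Clause 3.* Let $W=\gamma^V$ be close, where $\gamma$ is $\Sigma_2$. By (F3), $C^W$ is a weasel. If $\mu$ is a singular strong limit cardinal, then in $W$ it is measurable or a singular strong limit. So (F2) in $W$ gives
$$\mu^{+C^W}=\mu^{+W}=\mu^+.$$
By (F4), coiteration yields an elementary embedding $C\to C^W$. The $\Sigma_2$ truth predicate defines $W$ uniformly from $\ulcorner\gamma\urcorner$. Hence one formula $\psi_C$ defines this coiteration map from $\ulcorner\gamma\urcorner$.

*Clauses 1 and 2, and rigidity.* Taking $W=C$ gives an embedding of premice $i:C\to C^C$. Inside $C$, with a predicate for its extender sequence, $C$ is a weasel by (F3), and it computes all successors correctly. So (F4), applied there, gives $i':C^C\to C$. By (F5), $i'\circ i$ is the identity. Thus $i'$ is onto, and $C^C=C$ as premice. This proves clause 2.

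It also shows that the extender sequence of $C$ is lightface over $(C,\in)$. Hence so is the order of constructibility of $C$, which gives clause 1. For the same reason, every $\in$-elementary map $C\to C$ is an embedding of premice. By (F5), $C$ is $\Sigma_n$-rigid for every $n$.

Take any $n\ge1$ such that $\psi_K$ and $\psi_J$ are $\Sigma_n$. Then $K$ and $J$ both $\Sigma_n$-resemble the core model over $T_0$. By Theorem A with $M=K$, every inner model that does so equals $K$. ∎

## 5. Uniqueness at a measurable cardinal

Siskind gives a second characterization, in which uniqueness of the embeddings is one of the axioms. In that setting the pullback from Step 3 suffices by itself.

Let $\mu$ be measurable and $\lambda>\mu$ inaccessible. Let $\mathcal F$ be the set of models $V_\lambda^W$, where $W$ is an inner model in which $\mu$ is measurable and $\mu^{+W}=\mu^+$. For $P\in\mathcal F$, write $H(P)=H_{\mu^+}^P$.

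Following [10, Definition 3.3], $M$ *resembles the core model at* $(\mu,\lambda)$ if there is a map $P\mapsto M^P$ from $\mathcal F$ to $\mathcal F$ such that $M=M^{V_\lambda}$ and, for all $P,Q\in\mathcal F$:

(a) $M^P\subseteq P$ and $M^{M^P}=M^P$;

(b) every elementary embedding $H(P)\to H(Q)$ restricts to an elementary embedding $H(M^P)\to H(M^Q)$;

(c) if $Q\subseteq P$, then $P$ contains exactly one elementary embedding $H(M^P)\to H(M^Q)$.

**Theorem 3.** *If $M$ and $N$ resemble the core model at $(\mu,\lambda)$, then $H(M)=H(N)$.*

Siskind [10, Theorem 3.5] assumes in addition that $M$ *strongly* resembles the core model. This means that the structures $H(M^P)$ and the embeddings in (c) are uniformly definable. We do not need that assumption.

**Proof.** Put $P=N^M$ and $Q=M^P$. By (a), $Q\subseteq P\subseteq M$, and $M^M=M$ and $N^P=P$. Clause (c) for $M$ at the pair $(M,P)$, and for $N$ at the pair $(P,Q)$, gives elementary embeddings
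$$\pi:H(M)\to H(Q),\qquad \sigma:H(P)\to H(N^Q),$$
with $\pi\in M$ and $\sigma\in P$.

By (b) for $N$, the map $\pi{\restriction}H(P)$ is also an elementary embedding $H(P)\to H(N^Q)$. Both it and $\sigma$ belong to $M$. By (c) for $N$ at the pair $(M,Q)$, they are equal. Hence every $B\subseteq\mu$ in $M$ satisfies
$$B=\{\alpha<\mu:\sigma(\alpha)\in\pi(B)\}\in P.$$
Elements of $H_{\mu^+}$ are coded by subsets of $\mu$, so $H(M)=H(P)=H(N^M)$. By symmetry, $H(N)=H(M^N)$.

Now (c) for $M$ at $(V_\lambda,N)$, and for $N$ at $(V_\lambda,M)$, gives elementary embeddings $j:H(M)\to H(N)$ and $k:H(N)\to H(M)$. By (c) for $M$ at $(V_\lambda,V_\lambda)$, the map $k\circ j$ is the identity. So $k$ is an isomorphism of transitive sets, and $H(M)=H(N)$. ∎

Siskind separately verifies that $V_\lambda^K$ satisfies (a)–(c) when there is no inner model with a Woodin cardinal. We do not reprove that verification. Theorem 3 shows that his additional verification of strong resemblance can be omitted.
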